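\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\undpi}{\underline{\pi}}
\newcommand{\undk}{\underline{k}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[A short proof of self-injectivity]{A short proof of self-injectivity for the $RO(G)$-graded cohomology of a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hogle, May, and Zou used Anderson duality to prove that, for a finite subgroup $G$ of $SO(3)$ and a finite field $k$, the $RO(G)$-graded coefficients of $H\underline{k}$ are self-injective. We give a direct proof based on the five lemma and the fact that every rotation has an axis. It works for any commutative self-injective ring $k$. The pairing used in the proof also gives their general theorem on Anderson self-dual Eilenberg--MacLane spectra, with no finite generation hypothesis.
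\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We give a short proof of the two main theorems of Hogle, May, and Zou \cite{HMZ} on the self-injectivity of $\undpi^G_\bigstar(HM)$, the $RO(G)$-graded Bredon cohomology of a point with coefficients in a commutative Green functor $M$. Our method is to choose one linear form in one degree, and to show that multiplication followed by this form is a perfect pairing.

The first results of this kind concern $G=C_2$ and $M=\underline{\F}_2$. They are due to May \cite{CMay} for the graded ring and to Raies \cite{Raies} for the graded Green functor, and both rely on Baer's criterion. The general results of \cite{HMZ} rely on Anderson self-duality. This was studied for cyclic $p$-groups by Zeng \cite{Zeng}, and for all finite groups by Kong, Krause, Liu, Shi, and Xu \cite{KKLSX}. The last paper also derives perfect pairings and self-injectivity for $\pi^G_\bigstar H\underline{\F}_2$ from Anderson self-duality, crediting the self-injectivity argument to Zou.

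We prove the theorems of \cite{HMZ} in the following forms.

\begin{mainthm}[cf.\ Theorem~\ref{thm:anderson}]\label{main:anderson}
Suppose that $G$ is finite and that $M$ is a commutative Green functor annihilated by a positive integer, for example one that is linear over a finite field. If $I^G_\Z(HM)\simeq\Sigma^\beta HM$ as $HM$-modules for some $\beta\in RO(G)$, then
\begin{enumerate}
\item[(a)] the graded Green functor $\undpi^G_\bigstar(HM)$ is self-injective, and
\item[(b)] so is the graded ring $\undpi^G_\bigstar(HM)(G/H)$, for each $H\leq G$.
\end{enumerate}
\end{mainthm}

The words ``as $HM$-modules'' do not appear in the statement of \cite[Theorem~1]{HMZ}. The proof there uses this linearity, and the statement is false without it (Remark~\ref{rem:linear}).

\begin{mainthm}[cf.\ Theorem~\ref{thm:SO3}]\label{main:SO3}
Suppose that $G\leq SO(3)$ is finite and that $k$ is a commutative self-injective ring, for example any field or $\Z/m$ with $m\geq 2$. Then the graded Green functor $\undpi^G_\bigstar(H\undk)$ and all the graded rings $\undpi^G_\bigstar(H\undk)(G/H)$ are self-injective.
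\end{mainthm}

Write $V$ for the standard representation of $G\leq SO(3)$. The proof of Theorem~\ref{main:SO3} for finite fields in \cite{HMZ} constructs the Anderson dual of $H\undk$ and computes it from a universal coefficient sequence. It shows that each $S(V)/H$ is a $2$-sphere by the Riemann--Hurwitz formula, and finds the degrees of the maps between these surfaces. It then realizes the outcome by an equivalence of module spectra, and returns to homotopy groups through Theorem~\ref{main:anderson}.

Our proof of Theorem~\ref{main:SO3} is independent of Theorem~\ref{main:anderson}, and it uses no dual spectra, module spectra, or orbit surfaces. The duality map is defined by multiplication, so it is linear by associativity and nothing has to be realized by a map of spectra. The five lemma reduces its bijectivity to the degrees $V+n$ with $n\in\Z$. These are computed by a four-term cochain complex. Three of its cohomology groups are determined by the left exactness of invariants and the right exactness of coinvariants. The fourth vanishes because a rotation fixes a point of the sphere.

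\subsection{Acknowledgments}
The plan of deducing self-injectivity from self-duality is that of \cite{HMZ}, where it is credited to suggestions of Greenlees and Ricka. The choice of the sphere $S^V$ is due to \cite{KKLSX}. Lemma~\ref{lem:extension} is the classical argument for Frobenius algebras. Linear forms composed with transfers were used in the same way, for the ungraded Burnside functor, by Rognerud \cite{Rognerud}. Proposition~\ref{prop:line} is an instance of the usual comparison of cohomology theories. The fixed point step in Proposition~\ref{prop:sphere} is a cochain version of an idea of Armstrong \cite{Armstrong}. The complex in that proposition resolves the dual of $\undk$; finite projective resolutions of this functor for cyclic $p$-groups and dihedral $2$-groups appear in work of Bouc, Stancu, and Webb \cite{BSW}.

\subsection{Organization}
Section~\ref{sec:prelim} lists the standard facts we use. Section~\ref{sec:injective} shows that a perfect form gives self-injectivity. Section~\ref{sec:pairing} gives a test for perfectness and carries out the one computation. The main theorems follow in Section~\ref{sec:main}.

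\subsection{Notation}
The group $G$ is always finite, with trivial subgroup $e$. The ring $k$ is commutative and self-injective, so that $(-)^\vee=\Hom_k(-,k)$ is exact. All gradings are by $RO(G)$, and module maps preserve degrees.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graded Green functors}
Let $N$ be a Mackey functor. A map of orbits $p\colon S\to T$ induces a restriction $p^*\colon N(T)\to N(S)$ and a transfer $p_*\colon N(S)\to N(T)$. These include the conjugation maps. An undecorated $\tr$ denotes the transfer $N(T)\to N(G/G)$, so $\tr\circ p_*=\tr$.

Let $R$ be a $k$-linear graded Green functor. A left \emph{$R$-module} is a graded Mackey functor $N$ in which each $N(T)$ is a graded left $R(T)$-module, subject to
\begin{equation}\label{eq:frobenius}
p^*(xn)=(p^*x)(p^*n),\qquad p_*(x\,p^*n)=(p_*x)\,n,\qquad p_*((p^*x)\,n)=x\,p_*n.
\end{equation}
A graded Green functor or graded ring is \emph{self-injective} if it is injective both among its graded left modules and among its graded right modules.

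All our $R$ are \emph{graded commutative}: elements of degree zero are central, and $yx=uxy$ for a unit $u\in R_0(G/G)$ depending only on the degrees of $x$ and $y$.

\subsection{Equivariant homotopy theory}
We work in the homotopy category of genuine $G$-spectra. For a commutative Green functor $M$, the spectrum $E=HM$ is a commutative monoid in this category, with product $\mu$. Put
\[
R=\undpi^G_\bigstar(E),\qquad R_\alpha(G/H)=\pi^H_\alpha(E)=[S^\alpha,E]^H.
\]
Thus $R_0=M$, and $R_n=0$ for integers $n\neq0$. We use four standard facts. For the first see \cite[Appendix]{LM}, and for the others see \cite{LMS,Alaska}.

\begin{enumerate}
\item[(F1)] For suitable fixed identifications $S^{\alpha+\beta}\simeq S^\alpha\wedge S^\beta$, the product $xy=\mu\circ(x\wedge y)$ makes $R$ a graded commutative Green functor.
\item[(F2)] For a $G$-spectrum $Y$, let $\iota\colon Y\to Y\wedge G/H_+$ be the $H$-map given by the identity coset. The maps
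\[
\iota^*\colon[Y\wedge G/H_+,E]^G\to[Y,E]^H,\qquad
\tr\circ\iota_*\colon\pi^H_\alpha(Y)\to\pi^G_\alpha(Y\wedge G/H_+)
\]
are bijective. They are the induction adjunction and the Wirthm\"uller isomorphism.
\item[(F3)] Each $S^\alpha\wedge G/H_+$ is built by finitely many cofiber sequences from the spectra $S^n\wedge G/K_+$ with $n\in\Z$ and $K\leq G$.
\item[(F4)] For a finite based $G$-CW complex $X$, the group $[X,\Sigma^iH\undk]^H$ is the $i$th cohomology of the invariant cellular cochains $\widetilde C^*(X;k)^H$. The transfer $\tr_e^H$ is induced by the norm $c\mapsto\sum_{h\in H}hc$.
\end{enumerate}

\section{Self-injective Green functors}\label{sec:injective}

Let $R$ be a $k$-linear graded commutative Green functor, and fix $\omega\in RO(G)$.

\begin{defn}
A $k$-linear form $t\colon R_\omega(G/G)\to k$ is \emph{perfect in degree $\alpha$} if
\[
d\colon R_\alpha(T)\to R_{\omega-\alpha}(T)^\vee,\qquad d(y)(x)=t(\tr(xy)),
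\]
is bijective for every orbit $T$. It is \emph{perfect} if this holds for all $\alpha\in RO(G)$.
\end{defn}

\begin{lem}[Extension]\label{lem:extension}
If $R$ has a perfect form $t$, then $R$ and all the rings $R(T)$ are self-injective.
\end{lem}

\begin{proof}
Given a left $R$-module $N$ and a linear form $\ell$ on $N_\omega(G/G)$, put $\langle x,n\rangle_\ell=\ell(\tr(xn))$ for $x\in R_{\omega-\alpha}(T)$ and $n\in N_\alpha(T)$. Associativity and \eqref{eq:frobenius} give
\begin{equation}\label{eq:adjoint}
\langle x,rn\rangle_\ell=\langle xr,n\rangle_\ell,\quad
\langle x,p^*n\rangle_\ell=\langle p_*x,n\rangle_\ell,\quad
\langle x,p_*n\rangle_\ell=\langle p^*x,n\rangle_\ell.
\end{equation}
So each module operation $a$ on $n$ is adjoint to an operation $a'$ on $x$ that does not depend on $N$ or $\ell$.

Now let $L\subseteq N$ be a submodule and $f\colon L\to R$ a module map. Since $k$ is self-injective, $tf\colon L_\omega(G/G)\to k$ extends to a form $\ell$ on $N_\omega(G/G)$. Since $t$ is perfect, there are unique additive maps $F\colon N_\alpha(T)\to R_\alpha(T)$ with
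\[
\langle x,F(n)\rangle_t=\langle x,n\rangle_\ell\qquad\text{for all }x\in R_{\omega-\alpha}(T).
\]
For $n\in L$ the right side equals $\langle x,f(n)\rangle_t$, so $F$ extends $f$. It is a module map because
\[
\langle x,F(an)\rangle_t=\langle a'x,n\rangle_\ell=\langle a'x,F(n)\rangle_t=\langle x,aF(n)\rangle_t.
\]

For modules $L\subseteq N$ over the ring $R(T)$ and a map $f\colon L\to R(T)$, extend $t\circ\tr\circ f$ to a form $\ell$ on $N_\omega$ and put $\langle x,n\rangle_\ell=\ell(xn)$. The same formula defines the extension $F$, and only the first identity in \eqref{eq:adjoint} is needed.

Finally, $yx=x(uy)$ for a unit $u$, so the pairing $t(\tr(yx))$ is also perfect. The mirror image of the argument then treats right modules.
\end{proof}

\begin{rem}\label{rem:dual}
For $N=R$ and $\ell=t$, the identities \eqref{eq:adjoint} say that $d\colon R_\bigstar\to (R_{\omega-\bigstar})^\vee$ is a map of left $R$-modules. Here the dual has the usual structure: $(r\phi)(x)=\phi(xr)$, and restrictions and transfers are interchanged.
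\end{rem}

\section{The Kronecker pairing}\label{sec:pairing}

Let $M$ be a $k$-linear commutative Green functor, with $E=HM$ and $R=\undpi^G_\bigstar(E)$. A linear form $t\colon R_\omega(G/G)\to k$ lets us evaluate cohomology on homology. For every $G$-spectrum $X$ it gives a natural homomorphism
\[
\Phi_X\colon[X,E]^G\to\pi^G_\omega(E\wedge X)^\vee,\qquad
\Phi_X(f)=t\circ\bigl(\mu\circ(1\wedge f)\bigr)_*.
\]

\begin{lem}\label{lem:kronecker}
For $X=S^\alpha\wedge G/H_+$, the map $\Phi_X$ is isomorphic to the map $d\colon R_\alpha(G/H)\to R_{\omega-\alpha}(G/H)^\vee$.
\end{lem}

\begin{proof}
Let $\iota\colon S^\alpha\to X$ be as in (F2). Then $f\mapsto f\iota$ identifies $[X,E]^G$ with $R_\alpha(G/H)$. By the invertibility of $S^\alpha$ and (F2) for $Y=E\wedge S^\alpha$, the map $x\mapsto\tr(x\wedge\iota)$ identifies $R_{\omega-\alpha}(G/H)$ with $\pi^G_\omega(E\wedge X)$. Transfers commute with the $G$-map $\mu\circ(1\wedge f)$, so
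\[
\Phi_X(f)\bigl(\tr(x\wedge\iota)\bigr)=t\bigl(\tr(\mu\circ(x\wedge f\iota))\bigr)=d(f\iota)(x).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:line}
If $t$ is perfect in degree $\omega$, and $R_{\omega+n}=0$ for all integers $n\neq0$, then $t$ is perfect.
\end{prop}

\begin{proof}
For $n\neq0$ both $R_{\omega+n}$ and $R_{-n}$ vanish, so $t$ is perfect in every degree $\omega+n$. By Lemma~\ref{lem:kronecker}, $\Phi$ is bijective on every $S^{\omega+n}\wedge G/K_+$. By (F3) applied to $\alpha-\omega$, any $S^\alpha\wedge G/H_+$ is built from these by finitely many cofiber sequences. The source and target of $\Phi$ take cofiber sequences to long exact sequences, since $(-)^\vee$ is exact. By the five lemma, $\Phi$ is bijective on $S^\alpha\wedge G/H_+$. Now apply Lemma~\ref{lem:kronecker} again.
\end{proof}

\subsection{The case of rotation groups}
The following computation is the only place where $SO(3)$ enters.

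\begin{prop}\label{prop:sphere}
Let $G\leq SO(3)$ be finite, with standard representation $V$. Take $M=\undk$ and $\omega=V-3$. Then $R_{\omega+n}=0$ for all integers $n\neq0$, and
\[
\tr_e^H\colon k\cong R_\omega(G/e)\to R_\omega(G/H)
\]
is an isomorphism for every $H\leq G$.
\end{prop}

\begin{proof}
Triangulate the unit sphere $S(V)$ by radially projecting the barycentrically subdivided boundary of a $G$-invariant convex polytope around the origin. An element of $G$ that preserves a simplex then fixes it pointwise. A nontrivial rotation fixes exactly two points of $S(V)$. Hence every element of $G$ fixes a vertex, and $G$ permutes the edges and the triangles freely.

Let $C^i$ be the module of simplicial $i$-cochains of $S(V)$ with values in $k$. As $S^V$ is the unreduced suspension of $S(V)$, its reduced cochain complex is
\[
k\longrightarrow C^0\xrightarrow{\ \delta\ }C^1\xrightarrow{\ \delta\ }C^2,
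\]
in degrees $0$ to $3$. Its only cohomology is $C^2/\delta C^1\cong k$, on which $G$ acts trivially because it preserves orientation. By (F4), $R_{V-i}(G/H)$ is the $i$th cohomology of the $H$-invariants of this complex.

\emph{Degrees $0$ and $1$.} These groups vanish because taking invariants is left exact.

\emph{Degree $2$.} Let $z\in C^1$ be an $H$-invariant cocycle, and write $z=\delta c$. For $h\in H$ we have $\delta(hc-c)=0$, so $hc-c$ is a constant function on the vertices. It vanishes at a vertex fixed by $h$, so it is zero. Thus $c$ is invariant, and this group vanishes too.

\emph{Degree $3$.} The $kH$-modules $C^1$ and $C^2$ are free, so the norm identifies their coinvariants with their invariants. Taking coinvariants is right exact, so the norm induces an isomorphism
\[
k\cong C^2/\delta C^1=(C^2/\delta C^1)_H\xrightarrow{\ \cong\ }(C^2)^H/\delta\bigl((C^1)^H\bigr).
\]
By (F4), this map is $\tr_e^H$.
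\end{proof}

\section{Self-injectivity for Eilenberg--MacLane spectra}\label{sec:main}

We recall the definition needed to state the first theorem. For $A=\Q$ or $\Q/\Z$, the $G$-spectrum $I^G_A$ represents the functor $Y\mapsto\Hom_\Z(\pi^G_0Y,A)$. The fiber of $I^G_\Q\to I^G_{\Q/\Z}$ is $I^G_\Z$, and the Anderson dual of $E$ is $I^G_\Z(E)=F(E,I^G_\Z)$. It is an $E$-module through the first variable. Modules here are only required to be modules in the homotopy category.

\begin{thm}\label{thm:anderson}
Let $M$ be a commutative Green functor with $mM=0$ for an integer $m>0$. If $I^G_\Z(HM)\simeq\Sigma^\beta HM$ as $HM$-modules, then $\undpi^G_\bigstar(HM)$ and all the rings $\undpi^G_\bigstar(HM)(G/H)$ are self-injective.
\end{thm}

\begin{proof}
Put $E=HM$, $\omega=-\beta-1$, and $J=\Sigma^\omega I^G_{\Q/\Z}$. Take $k=\Z/m$, identified with the $m$-torsion of $\Q/\Z$. Since $m$ acts as zero on $E$ and invertibly on $I^G_\Q$, we have
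\[
[E\wedge X,J]^G=\pi^G_\omega(E\wedge X)^\vee\qquad\text{and}\qquad F(E,I^G_\Q)\simeq *.
\]
The hypothesis therefore gives a module equivalence $\psi\colon E\to F(E,J)$. A module map out of $E$ is determined by its value on the unit, so $\psi$ is adjoint to $\tau\mu$ for some $\tau\colon E\to J$. Let $t\in\pi^G_\omega(E)^\vee$ be the form corresponding to $\tau$. The bijection
\[
\psi_*\colon[X,E]^G\to[E\wedge X,J]^G,\qquad f\mapsto\tau\circ\mu\circ(1\wedge f),
\]
is then $\Phi_X$. So $t$ is perfect by Lemma~\ref{lem:kronecker}, and Lemma~\ref{lem:extension} applies.
\end{proof}

\begin{thm}\label{thm:SO3}
Let $G\leq SO(3)$ be finite, with standard representation $V$, and let $k$ be a commutative self-injective ring. Then $R=\undpi^G_\bigstar(H\undk)$ and all the rings $R(G/H)$ are self-injective. Moreover, multiplication induces an isomorphism of left $R$-modules
\[
R_\bigstar\cong\Hom_k(R_{V-3-\bigstar},k).
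\]
\end{thm}

\begin{proof}
Put $\omega=V-3$. By Proposition~\ref{prop:sphere} we may define $t=(\tr_e^G)^{-1}\colon R_\omega(G/G)\to k$. Since $R_0(G/H)=k$, the map $d$ in degree $\omega$ is
\[
t\circ\tr_H^G=(\tr_e^H)^{-1}\colon R_\omega(G/H)\to k,
\]
which is bijective. Also $R_{\omega+n}=0$ for $n\neq0$, so $t$ is perfect by Proposition~\ref{prop:line}. Lemma~\ref{lem:extension} and Remark~\ref{rem:dual} give the two conclusions.
\end{proof}

\begin{rem}\label{rem:linear}
An equivalence of underlying $G$-spectra is not enough in Theorem~\ref{thm:anderson}. Take $G=e$ and $M=\F_p[x,y]/(x,y)^2$. The abelian groups $M$ and $\Hom_\Z(M,\Q/\Z)$ are isomorphic, so $I_\Z(HM)\simeq\Sigma^{-1}HM$ as spectra. But $\pi_*(HM)=M$ is not self-injective: the module map $(x)\to M$ sending $x$ to $y$ is not multiplication by an element of $M$.
\end{rem}

The same test covers the self-dual Green functors considered in \cite[Section~5]{HMZ}.

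\begin{exmp}
Let $G$ be any finite group, and let $M$ be a $k$-linear commutative Green functor with an isomorphism of $M$-modules $M\cong M^\vee$. Take $\omega=0$, and let $t\in M(G/G)^\vee$ be the image of $1$. The given isomorphism is then $d$ in degree $0$. By Proposition~\ref{prop:line} and Lemma~\ref{lem:extension}, $\undpi^G_\bigstar(HM)$ and all its levels are self-injective.
\end{exmp}

\end{document}
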